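\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,algorithm,hyperref}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\Poi}{Poi}
\DeclareMathOperator{\Bin}{Bin}
\allowdisplaybreaks

\title{Optimal Matroid Contention Resolution\\ from Logarithmically Many Samples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
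When activation probabilities are known, every matroid has a $1/2$-balanced online
contention resolution scheme (OCRS) and a $(1-1/e)$-balanced random-order scheme
(ROCRS), and neither constant can be improved. With only sample access, the best
guarantee known for matroids of rank $r$ was $1/4-\eps$, using
$O_\eps(\log r\,(\log\log r)^2)$ samples per element.

We show that $O_\eps(\log r)$ samples bring every matroid within $\eps$ of the optimal
constants. For an unknown adversarial order, we give a $(1/2-\eps)$-balanced OCRS that
uses $O(\eps^{-2}\log r)$ samples. We obtain balance $1-1/e-\eps$ with
$O(\eps^{-2}\log r)$ samples offline, and with $O(\eps^{-4}\log r)$ samples in random
order. Against an almighty adversary we obtain $1/4-\eps$ with $O(\eps^{-2}\log r)$
samples, which closes the gap left by Feldman, Svensson and Zenklusen.

We also prove that $\Omega(\eps^{-2}\log r)$ samples are necessary to come within $\eps$
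of the optimal constants, already for graphic matroids. The adversarial-order and
offline bounds are therefore tight in both $r$ and $\eps$. Exact optimality, which takes
two samples in rank one, takes at least polynomially many in rank $r$.
\end{abstract}

\noindent{\small\textbf{Keywords:} contention resolution; matroids; sample complexity;
online algorithms.}

\section{Introduction}

A contention resolution scheme (CRS) receives a random set of \emph{active} elements,
whose marginals $p$ lie in the polytope of a constraint, and must keep a feasible subset.
It is \emph{$c$-balanced} if each element, given that it is active, is kept with
probability at least $c$. Such schemes were introduced for rounding~\cite{CVZ}, and their
online versions~\cite{FSZ21,AW} are now a standard tool in Bayesian selection. Matroids
are the central case, and for known $p$ they are well understood. The optimal balance is
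$1-1/e$ offline~\cite{CVZ} and in random order~\cite{LS}, and it is $1/2$ in a given
adversarial order~\cite{LS}.

Much less is understood when $p$ must be learned. Dughmi, Livanos and Nuti~\cite{DLN}
asked how many samples an optimal scheme needs, and studied the question for uniform
matroids. For a single item, they showed that one sample per element gives $1-1/e$ in
random order and that two give $1/2$ in adversarial order. For general matroids of rank
$r$, any constant balance needs $\Omega(\log r)$ samples~\cite{Fu22,Fu24}. The best known
scheme, due to Feldman, Svensson and Zenklusen~\cite{FSZ26}, uses
$O_\eps(\log r\,(\log\log r)^2)$ samples and is $(1/4-\eps)$-balanced. Thus there was a
gap in the number of samples, and a larger gap in the balance. This paper addresses both.

\medskip
\emph{How close to the optimal balance can a scheme for an arbitrary matroid come with
$m$ samples per element?}

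\subsection{Results and Techniques}

The table lists our bounds on the number of samples per element. The models are defined
in Section~\ref{sec:prelim}. Upper bounds hold for all matroids of rank $r\ge2$, with
absolute constants. Our lower bounds hold for large $r$ and $r^{-1/11}\le\eps\le1/100$.

\begin{center}
\begin{tabular}{llll}
\toprule
Model & Balance & Sufficient & Necessary\\
\midrule
Adversarial order & $1/2-\eps$ & $O(\eps^{-2}\log r)$, Thm.~\ref{thm:adv}
  & $\Omega(\eps^{-2}\log r)$, Cor.~\ref{cor:tight}\\
Random order & $1-1/e-\eps$ & $O(\eps^{-4}\log r)$, Thm.~\ref{thm:random}
  & $\Omega(\eps^{-2}\log r)$, Cor.~\ref{cor:tight}\\
Offline & $1-1/e-\eps$ & $O(\eps^{-2}\log r)$, Thm.~\ref{thm:offline}
  & $\Omega(\eps^{-2}\log r)$, Cor.~\ref{cor:tight}\\
Almighty adversary & $1/4-\eps$ & $O(\eps^{-2}\log r)$, Thm.~\ref{thm:almighty}
  & $\Omega(\log r)$~\cite{Fu22,Fu24}\\
\bottomrule
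\end{tabular}
\end{center}

The first row is the main result. The dependence on $r$ is tight in every row. We do not
determine the right power of $\eps$ in random order, and we do not claim that $1/4$ is the
best constant against an almighty adversary.

\paragraph{The rank potential.}
All four upper bounds rest on one argument. The online schemes rehearse the selection
problem on the samples for a number of rounds, and play the real instance as a uniformly
random round. It is then enough that every element is \emph{open}, meaning that it would
be accepted, in many rounds. Each element gets a weight that is multiplied by $1+\eps$,
roughly, whenever it is not open. Ordinary multiplicative weights would bound the sum of
the weights and pay for the number of elements. We instead keep a chain of flats that
dominates the weights, and bound the weight $\Phi$ of a heaviest basis. This potential
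starts at $r$, and accepting an element raises it only in proportion to that element's
weight. These two facts already give the last row of the table.

\paragraph{Adversarial order.}
To reach $1/2$ we add a second potential, the sum of the weights averaged by the unknown
$p$. It appears only in the analysis. If an element is open, it is charged to $\Phi$. If
it is closed, the same amount is charged to the second potential. Since $p$ lies in the
matroid polytope, the second potential is at most $\Phi$, and so their sum grows at half
the largest possible rate.

The difficulty is that the rehearsals cannot use the arrival order, which is unknown. We
draw each round from a Gibbs distribution on one shared pool of sampled elements. When the
real elements arrive, we swap them into the pool by Metropolis steps, which preserve the
joint law of the pool and of the whole rehearsal. The Metropolis ratio is essentially a
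martingale that stays close to one. This is what allows a constant number of samples per
round, and so gives the tight dependence on $\eps$.

\paragraph{Random order and offline.}
In random order, each round uses prices that fall with time, computed from the chain of
flats and from fresh samples. Offline, the potential shows that the empirical marginals
nearly lie in the matroid polytope, and a scheme for known marginals does the rest.

\paragraph{Sample complexity.}
For the lower bound, many copies of the single-item problem share one spare unit of rank.
One hidden copy is overloaded by a factor $1+\delta$ and needs that unit. With
$o(\delta^{-2}\log r)$ samples it cannot be found. In particular, the exact optimality
obtained in~\cite{DLN} for a single item is impossible in rank $r$ with $r^{1/5}$ samples.

\subsection{Additional Discussion of Related Work}

\paragraph{Contention Resolution.}
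Chains of flats were introduced into this area in~\cite{FSZ21}. The sample-based schemes
of~\cite{Fu24,FSZ26} estimate such a chain one link at a time, whereas we update all links
in every round. The optimal schemes of Lee and Singla~\cite{LS} come from LP duality. They
use $p$ and, in the adversarial case, the order. Aminian, Niazadeh and Nuti~\cite{ANN}
introduced stationary schemes, which draw an imaginary solution, often from a Gibbs
distribution, and resample it as elements arrive. For known $p$ they obtain $1/2$ on
weakly Rayleigh matroids. Our online rule follows their template. The hidden copy in our
lower bound adapts an idea of~\cite{Fu22}, and the change of measure is the one used
in~\cite{DLN}.

\paragraph{Prophet Inequalities and Related Problems.}
One sample gives the optimal matroid prophet inequality~\cite{ABHHMS}. That algorithm
swaps real values into a stored sample while preserving its law, as we do. It does not
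yield a CRS, because per-element guarantees need $\Omega(\log r)$ samples. Recent prophet
inequalities for known distributions~\cite{KP,MNV,ABHM} run greedy on a direct sum of
minors and balance two equal budgets, and our two potentials play the role of those
budgets. Our random-order prices are those of~\cite{KW,EHKS,LS}. The weight updates are a
form of multiplicative weights~\cite{AHK}. Nested independent sets, which we use offline,
are familiar from matroid sparsification~\cite{Karger,DKP}.

\section{Preliminaries}\label{sec:prelim}

Let $M$ be a matroid on $[n]$ of rank $r\ge1$, with rank function $\rk$ and closure
$\spn$. Write $x(S)=\sum_{i\in S}x_i$ and
$\cP_M=\{x\ge0: x(S)\le\rk(S)\text{ for all }S\}$. Fix an unknown $p\in\cP_M$. Loops are
never active, so we assume that there are none. Element $i$ is active if $X_i=1$, where
$\Pr[X_i=1]=p_i$. An \emph{$m$-sample scheme} knows $M$ and receives copies
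$Y_i^{(1)},\dots,Y_i^{(m)}$ of each $X_i$. All these bits are independent. The scheme must
accept an independent set of active elements. Put
$C_i=\Pr[i\text{ is accepted}\mid X_i=1]$. The scheme is \emph{$c$-balanced} if $C_i\ge c$
for all $p\in\cP_M$ and all $i$ with $p_i>0$.

An \emph{offline CRS} sees all the $X_i$ at once. An online scheme sees the pairs
$(i,X_i)$ one at a time and decides irrevocably. For an \emph{ROCRS} the order is
uniformly random. For an \emph{OCRS} it is arbitrary, is fixed independently of all
randomness, and is not announced. These are the models of~\cite{DLN}. An \emph{almighty
adversary} chooses the order after seeing all activations, samples and coins.

We use standard facts on matroids and polymatroids~\cite{Schrijver}, and the following.
\begin{itemize}
\item[(F1)] For every known $x\in\cP_M$ there is a $(1-1/e)$-balanced offline
CRS~\cite{CVZ}.
\item[(F2)] $\E f(\Bin(k,x))\le\E f(\Poi(kx))$ for convex $f$~\cite{Hoeffding}.
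\item[(F3)] If $\E\zeta=0$ and $\zeta$ lies in an interval of length $\theta$, then
$\E e^{k\zeta}\le e^{k^2\theta^2/8}$ (Hoeffding's lemma).
\item[(F4)] Take $N$ i.i.d.\ points and a family of sets of VC dimension at most
$\rho$, where $\rho\ge1$. The largest deviation, over the family, of the number of points
in a set from its mean has expectation at most $c_0\sqrt{\rho N}$, for an absolute
constant $c_0$~\cite[Theorem~8.3.23]{Vershynin}.
\end{itemize}

It is convenient to turn the samples into Poisson processes.

\begin{lemma}\label{lem:poisson}
With $m\ge3\mu$ samples, a scheme can simulate independent Poisson processes of rates
$p_i$ on $[0,\mu]$, except on an event of probability at most $re^{-\mu}$ that is
independent of $X$.
\end{lemma}
\begin{proof}
Give each element a Poisson clock of rate one, and keep its $k$-th ring if $Y_i^{(k)}=1$.
Rings after the $m$-th are dropped. With $N\sim\Poi(\mu)$, the expected number of lost
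points is $\sum_ip_i\,\E(N-m)^+\le r\,\E2^{N-m}=re^\mu2^{-m}\le re^{-\mu}$.
\end{proof}

Our schemes are feasible for every input, so this simulation costs at most $re^{-\mu}$ in
balance. Each upper bound uses a positive integer $T$ and the parameters
\[
\eta=\sqrt{\ln(3r)/T},\qquad a=e^{\eta}.
\]
We may assume that $\eta\le1/2$, as the guarantees are otherwise vacuous. Then
$a-1\le\eta+\eta^2$, $1/\sqrt T\le\eta$, and $re^{-2T}\le e^{-T}\le\eta$.

\section{The Rank Potential}\label{sec:potential}

This section sets up the bookkeeping shared by all our schemes, and then derives the two
results that follow from it most directly.

\subsection{Levels and Deficits}

\begin{definition}[Ledger]
A \emph{ledger} consists of flats $[n]=F_0\supseteq F_1\supseteq\cdots$, eventually
empty, and of \emph{deficits} $d(i)\in\N$ with $d(i)\le\ell(i)$. Here
$\ell(i)=\max\{j:i\in F_j\}$ is the \emph{level} of $i$. The \emph{initial ledger} has
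$F_1=\emptyset$ and $d=0$.
\end{definition}

Let $\gamma_0=1$ and $\gamma_j=a^j-a^{j-1}$ for $j\ge1$, so that
$\gamma_0+\dots+\gamma_j=a^j$. For $A\subseteq[n]$, define
\[
\ell_A(i)=\sup\{j:i\in\spn(F_j\cup A)\},\qquad
V(A)=\sum_{j\ge0}\gamma_j\bigl(\rk(F_j\cup A)-\rk(A)\bigr),\qquad
\Phi=V(\emptyset).
\]
Note that $\ell_A\ge\ell$, and that $\ell_A(i)=\infty$ exactly when $i\in\spn(A)$. By the
greedy algorithm, $V(A)$ is the weight of a heaviest basis of $M/A$ under the weights
$a^{\ell(i)}$. Since $p\in\cP_M$ and there are no loops,
\begin{equation}\label{eq:dominate}
a^{\ell(i)}\le\Phi\quad\text{for all }i,\qquad\text{and}\qquad
\sum_ip_ia^{\ell(i)}\le\Phi.
\end{equation}
For $i\notin\spn(A)$, adding $i$ to $A$ lowers the $j$-th rank difference in $V$ by one if
$i\in\spn(F_j\cup A)$, and leaves it unchanged otherwise. Hence
\begin{equation}\label{eq:price}
V(A)-V(A+i)=a^{\ell_A(i)}.
\end{equation}

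A round of rehearsal produces a set $A$ of accepted elements and a set $O$ of open
elements. We require $O$ to contain every $i$ with $d(i)=\ell_A(i)$. The operation
$\textsc{Update}(A,O)$ then replaces the ledger by
\[
F'_0=[n],\qquad F'_{j+1}=F_j\cap\spn(F_{j+1}\cup A),\qquad d'(i)=d(i)+\one[i\notin O].
\]
Thus the deficit of an element counts the rounds in which it was not open.

\begin{lemma}\label{lem:update}
The result of $\textsc{Update}(A,O)$ is a ledger. Its levels are
$\ell'=\min\{\ell+1,\ell_A\}$, and
\[
\Phi'-\Phi\le(a-1)\bigl(\Phi-V(A)\bigr).
\]
\end{lemma}
\begin{proof}
The sets $F'_j$ are flats with $F'_{j+1}\subseteq F_j\subseteq F'_j$, and the formula for
$\ell'$ restates their definition. If $i\in O$, then $d'(i)\le\ell(i)\le\ell'(i)$. If
$i\notin O$, then $d(i)<\ell_A(i)$, and again $d'(i)\le\ell'(i)$.

Let $D_j=\rk(F_j)+\rk(A)-\rk(F_j\cup A)$, so that $\sum_j\gamma_jD_j=\Phi-V(A)$. By
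submodularity,
\[
\rk(F'_{j+1})\le\rk(F_j)+\rk(F_{j+1}\cup A)-\rk(F_j\cup A)=\rk(F_{j+1})+D_j-D_{j+1}.
\]
Since $\gamma_{j+1}=(a-1)a^j$, summation by parts gives
\[
\Phi'-\Phi\le(a-1)\sum_{j\ge0}a^j(D_j-D_{j+1})=(a-1)\sum_{j\ge0}\gamma_jD_j.\qedhere
\]
\end{proof}

Call a set \emph{compatible} if it lies in a heaviest basis of $M$ under the weights
$a^{\ell(i)}$. The compatible sets are the independent sets of a matroid, namely the
direct sum of the minors $(M|F_j)/F_{j+1}$.

\begin{lemma}\label{lem:compatible}
Let $I$ be compatible. Then $\ell_I(i)=\ell(i)$ if and only if $i\notin I$ and $I+i$ is
compatible. Moreover, $\textsc{Update}(I,O)$ raises $\Phi$ by at most
$(a-1)\sum_{i\in I}a^{\ell(i)}$.
\end{lemma}
\begin{proof}
An independent set $J$ is compatible exactly when $\Phi-V(J)=\sum_{i\in J}a^{\ell(i)}$.
The first claim now follows from~\eqref{eq:price}, and the second from
Lemma~\ref{lem:update}.
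\end{proof}

The next lemma converts a bound on the growth of the potential into a guarantee for every
element. A subscript $t$ on $\Phi$ or $d$ refers to the ledger after round $t$.

\begin{lemma}\label{lem:regret}
Apply random updates $(A_1,O_1),\dots,(A_T,O_T)$ to the initial ledger. Fix
$\lambda\in[0,2]$ and let $\Psi_t=\Phi_t+\lambda\sum_ip_ia^{d_t(i)}$. If
\[
\E\left[\frac{\Psi_t-\Psi_{t-1}}{\Psi_{t-1}}\right]\le(a-1)\beta
\qquad\text{for all }t\in[T],
\]
then $\frac1T\sum_{t=1}^T\Pr[i\in O_t]\ge1-\beta-2\eta$ for every element $i$.
\end{lemma}
\begin{proof}
We may assume that $\beta\le1$. We have $\Psi_0\le3r$, and $a^{d_T(i)}\le\Psi_T$
by~\eqref{eq:dominate}. Using $\ln(1+x)\le x$,
\[
\eta\,\E\,d_T(i)\le\E\ln\Psi_T\le\ln(3r)+(a-1)\beta T\le\eta^2T+(\eta+\eta^2)\beta T.
\]
So the expected fraction of rounds with $i\notin O_t$ is at most $\beta+2\eta$.
\end{proof}

\subsection{Almighty Adversary}

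Let $T=m+1$. In round $t$, let $Q_t$ contain each element with $Y_i^{(t)}=1$ independently
with probability $1/2$. Let $A_t$ be a maximal compatible subset of $Q_t$, let
$O_t=\{i:\ell_{A_t}(i)=\ell(i)\}$, and update the ledger. The scheme draws $t\in[T]$
uniformly and runs rounds $1,\dots,t-1$. It then discards each active element with
probability $1/2$, and accepts each remaining one if the accepted set stays compatible.

\begin{theorem}\label{thm:almighty}
Against an almighty adversary, this $m$-sample scheme has
$C_i\ge\frac14-\sqrt{\ln(3r)/(m+1)}$.
\end{theorem}
\begin{proof}
For the analysis, run all $T$ rounds, using one imaginary extra sample. By
Lemma~\ref{lem:compatible} and~\eqref{eq:dominate}, the conditional expected increase of
$\Phi$ in a round is at most $(a-1)\sum_i\frac{p_i}{2}a^{\ell(i)}\le(a-1)\Phi/2$. So
Lemma~\ref{lem:regret} applies with $\lambda=0$ and $\beta=1/2$.

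Let $Q$ be the set of active elements that are not discarded. Given $t$ and the ledger, it
has the law of $Q_t$. Take closures in the matroid of compatible sets. By
Lemma~\ref{lem:compatible}, $O_t$ is the complement of the closure of $Q_t$. Hence $i$
lies outside the closure of $Q-i$ with probability at least $1/2-2\eta$. This event is
independent of $X_i$ and of the coin of $i$. If it occurs and $i\in Q$, then $i$ is
accepted in every order. Thus $C_i\ge\frac12(\frac12-2\eta)$.
\end{proof}

\subsection{Offline}

Again let $T=m+1$. Put $z_i=X_i+\sum_{s=1}^mY_i^{(s)}$ and
\[
K(z)=\max\Bigl\{T,\ \max_{S\ne\emptyset}\frac{z(S)}{\rk(S)}\Bigr\}.
\]
The scheme keeps each active element with probability $T/K(z)$. To the kept set it applies
the CRS of (F1) for the point $z/K(z)\in\cP_M$.

\begin{theorem}\label{thm:offline}
This $m$-sample offline CRS has $C_i\ge1-\frac1e-2\sqrt{\ln(3r)/(m+1)}$.
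\end{theorem}
\begin{proof}
Given $z$, the $X_i$ are independent with means $z_i/T$, so the kept set has independent
coordinates with means $z_i/K$. Hence $i$ is accepted with probability at least
$(1-1/e)\,\E[z_i/K]$. By symmetry among the $T$ bits of $i$, we have
$\E[z_i/K]=Tp_i\,\E[1/K\mid X_i=1]$. Changing one bit changes $K$ by at most one, so
Jensen's inequality gives $C_i\ge(1-1/e)\,T/(\E K+1)$.

The function $a^{K(z)}$ is convex in $z$. By (F2), applied to one coordinate at a time, we
may bound its mean under independent $z_i\sim\Poi(Tp_i)$. Such a $z$ consists of
$\Poi(T\|p\|_1)$ i.i.d.\ points drawn from $p/\|p\|_1$. Starting from the initial ledger,
apply $\textsc{Update}(\{i\},[n])$ for each point $i$ in turn. Singletons are compatible,
so each point multiplies $\E\Phi$ by at most $1+(a-1)/\|p\|_1$. At the end,
$\E\Phi\le re^{(a-1)T}$.

A point processed at level $j$ lies outside $F_{j+1}$ before its update and inside
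$F_{j+1}$ afterwards, and the flats only grow. So the points processed at level $j$ are
distinct and independent. If $L$ is the largest final level, then $z$ is a sum of
indicators of $L$ independent sets. Therefore $z(S)\le L\rk(S)$ for all $S$, while
$a^L\le\Phi$. It follows that $\E a^K\le a^T+re^{(a-1)T}\le3re^{(a-1)T}$, and hence
$\E K\le(1+2\eta)T$. Finally, $C_i\ge(1-1/e)/(1+3\eta)\ge1-1/e-2\eta$.
\end{proof}

\section{Optimal Online Schemes}

\subsection{Adversarial Order}\label{sec:adv}

Let $T=\lfloor m/6\rfloor$ and $\mu=2T$. By Lemma~\ref{lem:poisson} we may assume access
to a \emph{pool} of independent counts $Z_i\sim\Poi(\mu p_i)$. Algorithm~\ref{alg:rehearse}
rehearses on this pool. In each round it draws a compatible set and removes that set from
the pool. An element whose deficit is below its level has been open often enough, and it
sits out the round. The activities $\theta(i)$ increase to make up for the depletion of
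the pool.

\begin{algorithm}[ht]
\caption{Rehearsal for $t\le T$ rounds.}\label{alg:rehearse}
\begin{algorithmic}[1]
\State Take the initial ledger, $z\gets Z$, and $\theta(i)\gets1/\mu$ for all $i$
\For{$u=1,\dots,t$}
\State $\cI_u\gets\{I:I\text{ is compatible and }d(i)=\ell(i)\text{ for all }i\in I\}$
\State Draw $I_u\in\cI_u$ with probability proportional to $\prod_{i\in I_u}\theta(i)z(i)$
\State $O_u\gets\{i\notin I_u:I_u+i\in\cI_u\}$
\State $z\gets z-\one_{I_u}$, and $\theta(i)\gets\theta(i)(1+\theta(i))$ for all $i\in O_u$
\State $\textsc{Update}(I_u,O_u)$
\EndFor
\State \Return the state $s=(z,I_1,\dots,I_t)$
\end{algorithmic}
\end{algorithm}

By Lemma~\ref{lem:compatible}, $O_u=\{i:d(i)=\ell_{I_u}(i)\}$, so the update is allowed.
Write $z_u$ and $\theta_u$ for the values at the start of round $u$. The ledger, $\cI_u$
and $\theta_u$ depend only on $I_1,\dots,I_{u-1}$, and not otherwise on the pool. Each
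round lowers $1/\theta(i)$ by at most one, so $\theta_u(i)\le1/(\mu-T)=1/T$. Define
\[
\xi_u(i)=\one[i\in O_u],\qquad q_u(i)=\Pr[i\in O_u\mid Z,I_1,\dots,I_{u-1}].
\]

A \emph{state} is a tuple $s=(y,I_1,\dots,I_t)$ with $y\in\N^n$ and $I_u\in\cI_u$ for all
$u$. It determines $z_u=y+\sum_{v=u}^t\one_{I_v}$. Hence it determines all the quantities
above for $u\le t$, with no reference to $p$. For $i\in O_t$, let
$s+i=(y,I_1,\dots,I_{t-1},I_t+i)$ and
\[
\kappa_i(s)=\frac{\mu\,\theta_t(i)}{\prod_{u=1}^t\bigl(1+\theta_u(i)q_u(i)\bigr)}.
\]
The map $s\mapsto s+i$ is a bijection from the states with $i\in O_t$ to the states with
$i\in I_t$. The online scheme, Algorithm~\ref{alg:online}, treats the last set $I_t$ as a
set of placeholders and exchanges them for real elements.

\begin{algorithm}[ht]
\caption{The OCRS for an unknown adversarial order.}\label{alg:online}
\begin{algorithmic}[1]
\State Draw $t\in[T]$ uniformly, and obtain $s$ from Algorithm~\ref{alg:rehearse}
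\For{each element $i$, as it arrives}
\If{$s=s'+i$ for some state $s'$}
\State Reject $i$, and set $s\gets s'$ with probability $\min\{1,1/\kappa_i(s')\}$
\ElsIf{$i\in O_t$ in the state $s$, and $X_i=1$}
\State With probability $\min\{1,\kappa_i(s)\}$, accept $i$ and set $s\gets s+i$;
otherwise reject $i$
\Else
\State Reject $i$
\EndIf
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:adv}
For every matroid of rank $r$, every $p\in\cP_M$ and every fixed arrival order,
Algorithm~\ref{alg:online} uses $m$ samples per element, accepts an independent set, and
has
\[
C_i\ge\frac12-21\sqrt{\frac{\ln(3r)}{m}}.
\]
\end{theorem}

The proof needs three lemmas. The first identifies $\kappa$ as a Metropolis ratio. Let
$\pi_t$ be the law of the output of Algorithm~\ref{alg:rehearse}.

\begin{lemma}\label{lem:ratio}
If $i\in O_t$ in the state $s$, then $\pi_t(s+i)=p_i\,\kappa_i(s)\,\pi_t(s)$.
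\end{lemma}
\begin{proof}
Let $N_u(z)=\sum_{I\in\cI_u}\prod_{j\in I}\theta_u(j)z(j)$ be the normalizing constant of
round $u$. The state $s=(y,I_1,\dots,I_t)$ can arise only from the pool $Z=z_1$. For each
element $j$, the product of $z_u(j)$ over the rounds with $j\in I_u$ is $z_1(j)!/y_j!$.
Therefore
\[
\pi_t(s)=\prod_{j=1}^n\frac{e^{-\mu p_j}(\mu p_j)^{z_1(j)}}{y_j!}\cdot
\prod_{u=1}^t\frac{\prod_{j\in I_u}\theta_u(j)}{N_u(z_u)}.
\]
Passing to $s+i$ leaves $y$, $\cI_u$ and $\theta_u$ unchanged for all $u\le t$, and it
adds $\one_i$ to every $z_u$. So it multiplies $\pi_t(s)$ by
$\mu p_i\theta_t(i)\prod_{u\le t}N_u(z_u)/N_u(z_u+\one_i)$. As $N_u$ is affine in $z(i)$,
\[
N_u(z_u+\one_i)=N_u(z_u)+\theta_u(i)\sum_{I:\ i\notin I,\ I+i\in\cI_u}\ \prod_{j\in I}
\theta_u(j)z_u(j)=N_u(z_u)\bigl(1+\theta_u(i)q_u(i)\bigr).\qedhere
\]
\end{proof}

From now on, expectations refer to a run of Algorithm~\ref{alg:rehearse} for $T$ rounds.
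When $i\in O_t$, we write $\kappa_t(i)$ for the value of $\kappa_i$ at the state after
round $t$. Define
\[
L_t(i)=\prod_{u=1}^t\frac{1+\theta_u(i)\xi_u(i)}{1+\theta_u(i)q_u(i)}.
\]
The rule for $\theta$ gives $\mu\theta_t(i)=\prod_{u<t}(1+\theta_u(i)\xi_u(i))$, and so
\begin{equation}\label{eq:kappa}
\kappa_t(i)=\frac{L_t(i)}{1+\theta_t(i)}\qquad\text{whenever }\xi_t(i)=1.
\end{equation}
The second lemma shows that this ratio is concentrated near one.

\begin{lemma}\label{lem:martingale}
For $t\le T$ and real $k\ge1$, we have $\E L_t(i)^k\le e^{k^2/(8T)}$ and
$\E|L_t(i)-1|\le\eta$.
\end{lemma}
\begin{proof}
Omit $i$ from the notation. Then $L_u/L_{u-1}=1+\zeta_u$, where
$\zeta_u=\theta_u(\xi_u-q_u)/(1+\theta_uq_u)$. Given $Z,I_1,\dots,I_{u-1}$, the variable
$\zeta_u$ has mean zero and lies in an interval of length at most $1/T$. By (F3), the
conditional mean of $(1+\zeta_u)^k\le e^{k\zeta_u}$ is at most $e^{k^2/(8T^2)}$. This
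proves the first claim. Also $\E L_t=1$, so
$\E(L_t-1)^2\le e^{1/(2T)}-1\le1/T\le\eta^2$.
\end{proof}

The third lemma is where the constant $1/2$ appears.

\begin{lemma}\label{lem:half}
Every element $i$ satisfies $\frac1T\sum_{t=1}^T\E\,\xi_t(i)\ge\frac12-3\eta$.
\end{lemma}
\begin{proof}
We check the hypothesis of Lemma~\ref{lem:regret} with $\lambda=1$ and $\beta=1/2+\eta$.
Fix a round $t$, and put $w_i=a^{d_{t-1}(i)}$ and $\omega_i=p_iw_i/\Psi_{t-1}$.
By~\eqref{eq:dominate},
\begin{equation}\label{eq:omega}
\sum_i\omega_i\le\frac12\qquad\text{and}\qquad\omega_i\le p_i.
\end{equation}
The elements of $I_t$ have deficit equal to their level, so Lemma~\ref{lem:compatible}
gives
\[
\Psi_t-\Psi_{t-1}\le(a-1)\sum_iw_i\Bigl(\one[i\in I_t]+p_i\bigl(1-\xi_t(i)\bigr)\Bigr).
\]
The ratio $w_i/\Psi_{t-1}$ depends only on $I_1,\dots,I_{t-1}$, so it is the same at $s$
and at $s+i$. Summing Lemma~\ref{lem:ratio} over the states with $i\in O_t$ yields
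\[
\E\Bigl[\frac{w_i}{\Psi_{t-1}}\,\one[i\in I_t]\Bigr]
=\E\bigl[\omega_i\,\xi_t(i)\,\kappa_t(i)\bigr].
\]
Together with~\eqref{eq:kappa}, this shows that
\[
\E\left[\frac{\Psi_t-\Psi_{t-1}}{\Psi_{t-1}}\right]
\le(a-1)\,\E\sum_i\omega_i\max\{1,L_t(i)\}.
\]
Let $k=2\eta T\ge1$. H\"older's inequality and~\eqref{eq:omega} give
\[
\sum_i\omega_i\max\{1,L_t(i)\}
\le\Bigl(\sum_i\omega_i\Bigr)^{1-1/k}\Bigl(\sum_i\omega_i\bigl(1+L_t(i)^k\bigr)\Bigr)^{1/k}
\le\frac12\Bigl(1+2\sum_ip_iL_t(i)^k\Bigr)^{1/k}.
\]
Now use Jensen's inequality, Lemma~\ref{lem:martingale} and $\sum_ip_i\le r$. The
expectation of the right side is at most
\[
\tfrac12(3r)^{1/k}e^{k/(8T)}=\tfrac12e^{3\eta/4}\le\tfrac12+\eta.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:adv}]
We may assume that the stated bound is positive. Then $T\ge m/12$ and $\eta\le1/2$.

An accepted element enters $I_t$, and its membership changes only at its own arrival. So
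the accepted set is always a subset of the independent set $I_t$.

Fix $t$. We claim that the state has law $\pi_t$ before every arrival. Suppose that this
holds when $i$ arrives. The order is fixed, so the state is independent of $X_i$. The step
moves probability only within pairs $\{s,s+i\}$. The two flows are
\[
\pi_t(s)\,p_i\min\{1,\kappa_i(s)\}\qquad\text{and}\qquad
\pi_t(s+i)\min\{1,1/\kappa_i(s)\},
\]
and they are equal by Lemma~\ref{lem:ratio}. This proves the claim. Consequently,
\[
C_i=\frac1T\sum_{t=1}^T\E\bigl[\xi_t(i)\min\{1,\kappa_t(i)\}\bigr].
\]
When $\xi_t(i)=1$, equation~\eqref{eq:kappa} gives $1-\kappa_t(i)\le|1-L_t(i)|+1/T$.
Lemmas~\ref{lem:martingale} and~\ref{lem:half} now imply $C_i\ge1/2-5\eta$ for an exact
Poisson pool. Lemma~\ref{lem:poisson} costs at most $re^{-2T}\le\eta$ more. Finally,
$6\eta\le6\sqrt{12\ln(3r)/m}\le21\sqrt{\ln(3r)/m}$.
\end{proof}

\subsection{Random Order}\label{sec:random}

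In random order, a round is a process in continuous time with prices. Given the ledger,
let $w_i=a^{d(i)}$. For a vector $x\ge0$, define the value that remains after accepting
$A$ by
\[
R_x(A)=\max\Bigl\{\sum_iw_iy_i:\ 0\le y\le x,\ y\in\cP_{M/A}\Bigr\},
\]
where points of $\cP_{M/A}$ are taken to vanish on $\spn(A)$. Let $W$ be a positive
integer. Each round begins by drawing fresh independent counts $\Poi(Wp_i)$ and dividing
them by $W$, which gives an estimate $\hat p$ of $p$. Put
\[
R(A)=V(A)+2R_{\hat p}(A),\qquad b_i(A)=R(A)-R(A+i),\qquad\alpha(\tau)=1-e^{\tau-1}.
\]
The round then runs over $\tau\in[0,1]$, with $A(\tau)$ denoting the set accepted before
time $\tau$. The elements open at time $\tau$ are
\[
O(\tau)=\bigl\{i\notin\spn(A(\tau)):\ 2w_i\ge\alpha(\tau)\,b_i(A(\tau))\bigr\}.
\]
Points of each element $i$ arrive as a fresh Poisson process of rate $p_i$, and a point is
accepted if its element is open. At the end, we draw $\sigma\in[0,1]$ uniformly and call
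$\textsc{Update}(A(\sigma),O(\sigma))$.

The ROCRS draws $t\in[T]$ uniformly, runs $t-1$ rounds, and plays round $t$ on the real
elements. It assigns $n$ sorted uniform times to the arrivals, so that the elements have
independent uniform times. An active element arriving at time $\tau$ is accepted if it is
open and none of its Poisson points before $\tau$ fell at a time when it was open. The
Poisson points of round $t$ have no other role.

\begin{theorem}\label{thm:random}
For every $\eps\in(0,1)$ there are $T$ and $W$ for which this ROCRS uses
$O(\eps^{-4}\log(3r))$ samples per element, accepts an independent set, and has
$C_i\ge1-1/e-\eps$.
\end{theorem}

We need three properties of the prices, which are proved in Appendix~\ref{app:prices}.

\begin{lemma}\label{lem:prices}
Fix a ledger and a set $A$.
\begin{itemize}
\item[(a)] If $i\notin\spn(A)$, then $b_i(A)\le3a^{\ell_A(i)}$.
\item[(b)] If $y\in\cP_{M/A}$, then $\sum_iy_ib_i(A)\le R(A)$.
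\item[(c)] The error $\Delta=\max_B|R_{\hat p}(B)-R_p(B)|$ satisfies
$\E\Delta\le c_1\Phi/\sqrt W$, where $c_1=c_0+1$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
Open elements lie outside the span of the accepted set, so that set is independent. Since
$\alpha\le2/3$, part~(a) shows that $O(\tau)$ contains every $i$ with
$d(i)=\ell_{A(\tau)}(i)$. Hence the updates are allowed.

We first analyze a rehearsed round, using Lemma~\ref{lem:regret} with $\lambda=2$. At the
start of the round, $\Psi=V(\emptyset)+2R_p(\emptyset)$, because $p\in\cP_M$. By
Lemma~\ref{lem:update},
\begin{equation}\label{eq:gain}
\Psi'-\Psi\le(a-1)\bigl(\Psi-\Gamma(\sigma)\bigr),\qquad\text{where}\qquad
\Gamma(\tau)=V(A(\tau))+2\sum_{i\in O(\tau)}p_iw_i.
\end{equation}
Fix $\tau$, drop it from the notation, and let $y$ attain $R_p(A)$. From $y\le p$ and
part~(b),
\begin{align*}
2\sum_{i\in O}p_iw_i
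&=\alpha\sum_{i\in O}p_ib_i(A)+\sum_{i\notin\spn(A)}p_i\bigl(2w_i-\alpha b_i(A)\bigr)^+\\
&\ge\alpha\sum_{i\in O}p_ib_i(A)+2R_p(A)-\alpha R(A).
\end{align*}
Condition on the ledger and on $\hat p$, and let $h(\tau)=\E R(A(\tau))$. This function is
Lipschitz, and $h'=-\E\sum_{i\in O}p_ib_i(A)$ almost everywhere. We have
$V+2R_p\ge R-2\Delta$ and $\alpha'=-(1-\alpha)$. Therefore
\[
\E\,\Gamma(\tau)\ge-\alpha h'+(1-\alpha)h-2\Delta=-(\alpha h)'-2\Delta.
\]
Integrate over $[0,1]$, using $\alpha(1)=0$ and $h(0)\ge\Psi-2\Delta$. This gives
$\E\,\Gamma(\sigma)\ge(1-1/e)\Psi-4\Delta$. By~\eqref{eq:gain} and part~(c), the
hypothesis of Lemma~\ref{lem:regret} holds with $\beta=1/e+4c_1/\sqrt W$.

Next we show that, given the ledger and $\hat p$, the real round has the same law of
acceptances as a rehearsed one. Fix a possible history of accepted elements and their
times. It determines, for each $i$, the set $U_i\subseteq[0,1]$ of times at which $i$ is
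open. In a rehearsed round, this history has density
\[
\prod_{i\text{ accepted}}p_i\cdot\prod_{i=1}^ne^{-p_i|U_i|}.
\]
In the real round the density also factors over the elements, since the history fixes the
sets $U_i$ and different elements use independent randomness. An accepted element
contributes $p_ie^{-p_i|U_i|}$. Any other element contributes
\[
1-\int_{U_i}p_i\,e^{-p_i|U_i\cap[0,\tau)|}\,d\tau=e^{-p_i|U_i|}.
\]
So the two laws agree.

In rehearsed round $t$, element $i$ is accepted with probability
$p_i\int_0^1\Pr[i\in O(\tau)]\,d\tau=p_i\Pr[i\in O_t]$. Lemma~\ref{lem:regret} thus gives
$C_i\ge1-1/e-4c_1/\sqrt W-2\eta$. The scheme uses Poisson processes of total length at
most $T(W+1)$. By Lemma~\ref{lem:poisson}, $3T(W+1)$ samples suffice, at a further cost of
at most $\eta$. Take $T=\lceil36\ln(3r)/\eps^2\rceil$ and $W=\lceil(8c_1/\eps)^2\rceil$.
\end{proof}

\begin{remark}
Our theorems count samples, and we comment only briefly on time. The scheme of
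Theorem~\ref{thm:almighty} needs only rank computations. The prices in
Section~\ref{sec:random} can be computed by submodular minimization. In
Section~\ref{sec:adv}, each $\cI_u$ is the family of independent sets of a matroid. So the
draws and the probabilities $q_u(i)$ can be approximated to inverse-polynomial accuracy in
polynomial time~\cite{ALOV}. Such errors do not affect feasibility.
\end{remark}

\section{Sample Complexity}\label{sec:lower}

We now show that a loss of order $\sqrt{\log r/m}$ cannot be avoided.

\begin{theorem}\label{thm:lower}
Let $r$ be sufficiently large, let $0\le m\le r^{1/5}$, and put
\[
\eps_{r,m}=\frac1{60}\min\left\{1,\sqrt{\frac{\ln r}{m+1}}\right\}.
\]
There is a graphic matroid of rank $r$ on which every $m$-sample OCRS has balance at most
$1/2-\eps_{r,m}$, even if it is told the order. On the same matroid, every $m$-sample
offline CRS or ROCRS has balance at most $1-1/e-\eps_{r,m}$.
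\end{theorem}
\begin{proof}
Let $N=r-1$ and $\delta=\min\{1,\sqrt{\ln N/(4(m+1))}\}$. For large $r$ we have
$\delta/20\ge\eps_{r,m}$ and $N^{-1/4}\le\delta^2/1000$. Let $k$ be the least even integer
with $k\ge8/\delta$, so that $k\le10/\delta$.

The graph has vertices $u,v,w_1,\dots,w_N$. \emph{Block} $g$ consists of $k/2$ parallel
edges $uw_g$ and $k/2$ parallel edges $vw_g$. A forest has at most two edges in each
block, and it has two edges in at most one block. Let $p^{(0)}$ equal $1/k$ on every edge.
Let $p^{(g)}$ equal $\nu/k$ on block $g$, where $\nu=1+\delta$, and $1/k$ elsewhere. These
vectors lie in $\cP_M$. Indeed, a uniform edge from each block gives a forest with
marginals $p^{(0)}$. With probability $\delta$, add a uniform edge from the other half of
block $g$; this gives a forest with marginals $p^{(g)}$.

Fix a $c$-balanced scheme, and let $D_g$ be the event that it accepts two edges of block
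$g$. These events are disjoint, so $\Pr_0[D_g]\le1/N$ for some $g$. The laws of the
observations under $p^{(g)}$ and $p^{(0)}$ differ in $k(m+1)$ independent bits. Their
likelihood ratio $\Lambda$ satisfies
\[
\E_0\Lambda^2=\Bigl(1+\frac{\delta^2}{k-1}\Bigr)^{k(m+1)}\le e^{2(m+1)\delta^2}\le\sqrt N.
\]
By the Cauchy--Schwarz inequality, $\chi:=\Pr_g[D_g]\le N^{-1/4}\le\delta^2/1000$. We work
under $p^{(g)}$ from now on.

Suppose first that the scheme is offline, which includes the random-order case. Counting
the accepted edges of block $g$ gives $c\nu\le1-(1-\nu/k)^k+\chi$. We have
$(1-\nu/k)^k\ge e^{-\nu}(1-\nu^2/k)\ge e^{-\nu}-0.55/k$. The function $(1-e^{-\nu})/\nu$
is convex, and it falls by more than $1/6$ between $\nu=1$ and $\nu=2$. Hence
\[
c\le1-\frac1e-\frac\delta6+\frac{0.55}k+\chi\le1-\frac1e-\frac\delta{20}.
\]

Now suppose that the order is fixed. Let $i$ be the last edge of block $g$, and let $B$ be
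the event that an earlier edge of that block is accepted. Then
$\Pr[B]\ge c\nu(k-1)/k-\chi$. Since $B$ is independent of $X_i$,
\[
\frac{c\nu}k\le\Pr[i\text{ is accepted}]\le\frac\nu k\bigl(1-\Pr[B]\bigr)+\chi.
\]
These inequalities combine to $c\,(1+\nu(1-1/k))\le1+(k+1)\chi$. As
$\nu(1-1/k)\ge1+3\delta/4$,
\[
c\le\frac1{2+3\delta/4}+\frac{(k+1)\chi}2
\le\frac12-\frac\delta8+\frac{11\delta}{2000}\le\frac12-\frac\delta{20}.\qedhere
\]
\end{proof}

Combining the upper and lower bounds answers the question of the introduction.

\begin{corollary}\label{cor:tight}
Let $r$ be sufficiently large and let $r^{-1/11}\le\eps\le1/100$. Over all matroids of
rank $r$, the number of samples per element needed for a $(1/2-\eps)$-balanced OCRS is
$\Theta(\eps^{-2}\log r)$. The same holds for a $(1-1/e-\eps)$-balanced offline CRS. For a
$(1-1/e-\eps)$-balanced ROCRS, the number is $\Omega(\eps^{-2}\log r)$ and
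$O(\eps^{-4}\log r)$. Balance exactly $1/2$, respectively $1-1/e$, is impossible with at
most $r^{1/5}$ samples.
\end{corollary}
\begin{proof}
The upper bounds are Theorems~\ref{thm:adv}, \ref{thm:offline} and~\ref{thm:random}. For
the lower bounds, if $m>r^{1/5}$ then $m\ge\eps^{-2}\ln r$ for large $r$. Otherwise
Theorem~\ref{thm:lower} forces $\eps_{r,m}\le\eps<1/60$, which means that
$m+1\ge\ln r/(3600\eps^2)$. The last statement holds because $\eps_{r,m}>0$.
\end{proof}

\section*{AI Disclosure Statement}

The results and the text were produced by an AI system (Claude), with~\cite{DLN} as the
starting point. The proofs have not been independently refereed.

\appendix
\section{Missing Proofs}

\subsection{Proof of Lemma~\ref{lem:prices}}\label{app:prices}

Let $S_j=\{i:d(i)\ge j\}$, so that $S_j\subseteq F_j$ and
$w_i=\sum_j\gamma_j\one[i\in S_j]$. The feasible region in the definition of $R_x(A)$ is a
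polymatroid, whose rank function is
$S\mapsto\min_G\{x(S\setminus G)+\rk(G\cup A)\}-\rk(A)$. The greedy algorithm therefore
gives
\[
R_x(A)=\sum_{j\ge0}\gamma_j\bigl(g_{x,j}(A)-\rk(A)\bigr),\qquad
g_{x,j}(A)=\min_{G\subseteq[n]}\bigl\{x(S_j\setminus G)+\rk(G\cup A)\bigr\}.
\]
Replacing $G$ by $G\cap S_j$, or by $\spn(G)$, does not increase the expression in braces.
So the minimum may be restricted to subsets of $S_j$, or alternatively to flats.

The function $g_{x,j}$ is non-decreasing and is at least $\rk$. It is also submodular. To
see this, take minimizers $G$ for $A$ and $H$ for $B$, and use $G\cup H$ for $A\cup B$ and
$G\cap H$ for $A\cap B$. The terms in $x$ add up exactly, and the rank terms can only
decrease.

\paragraph{Part (a).}
Adding $i$ to $A$ lowers $g_{\hat p,j}-\rk$ by at most one. If $j>\ell_A(i)$, then
$i\notin\spn(S_j\cup A)$. In that case $\rk(G\cup A+i)=\rk(G\cup A)+1$ for all
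$G\subseteq S_j$, and $g_{\hat p,j}-\rk$ does not change. Thus
$R_{\hat p}(A)-R_{\hat p}(A+i)\le a^{\ell_A(i)}$. Now add twice this bound
to~\eqref{eq:price}.

\paragraph{Part (b).}
By linearity, we may take $y$ to be the indicator of a set $J$ that is independent in
$M/A$. The function $R$ is a non-negative combination of functions $f=g-\rk$ with $g$
submodular and $g\ge\rk$. For the terms of $V$, take $g(A)=\rk(F_j\cup A)$. Each such $f$
satisfies
\[
\sum_{i\in J}\bigl(f(A)-f(A+i)\bigr)
=|J|-\sum_{i\in J}\bigl(g(A+i)-g(A)\bigr)
\le|J|-g(A\cup J)+g(A)\le f(A),
\]
where the last step uses $g(A\cup J)\ge\rk(A)+|J|$.

\paragraph{Part (c).}
Restricting the minima to flats gives
\[
\Delta\le\sum_j\gamma_j\max_{G\text{ flat}}
\bigl|\hat p(S_j\setminus G)-p(S_j\setminus G)\bigr|.
\]
Fix $j$ with $p(S_j)>0$; the other terms vanish. Let $\rho=\rk(F_j)\ge p(S_j)$. A set
shattered by flats is independent, because a flat that contains all but one element of a
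circuit contains the whole circuit. Hence the sets $S_j\setminus G$ have VC dimension at
most $\rho$.

On $S_j$, the vector $W\hat p$ consists of $N\sim\Poi(Wp(S_j))$ i.i.d.\ points drawn from
$p/p(S_j)$. Condition on $N$ and apply (F4). The $j$-th maximum has expectation at most
\[
\frac{c_0\,\E\sqrt{\rho N}+\E|N-Wp(S_j)|}{W}
\le\frac{c_0\rho\sqrt W+\sqrt{W\rho}}{W}\le\frac{c_1\rho}{\sqrt W}.
\]
Summing over $j$ with the weights $\gamma_j$ gives $\E\Delta\le c_1\Phi/\sqrt W$. \qed

\end{document}
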